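\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\an}[1]{\lVert #1\rVert_{\fA}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2)\textbf{.}}

\title{A priori enclosure of Lyapunov exponents of stochastic flows,\\
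and the undecidability of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Lyapunov exponent of a stochastic differential equation with
polynomial or trigonometric drift and nondegenerate additive noise lies within
$S^C/\sqrt T$ of its mean finite-time counterpart. Here $S$ bounds the dimension,
the coefficients, the spread of the stationary measure and the mixing time, and
$C$ depends only on the degree. Nothing is assumed about the linearised flow: it
may be reducible or nearly so, and its exponents may coincide. It follows that
all Lyapunov exponents of such flows on tori are computable. For the Lorenz-96
and Galerkin--Navier--Stokes equations with thermal noise, a trajectory of length
polynomial in the dimension gives a confidence interval for the top exponent. In
the opposite direction, we show that no algorithm decides whether a uniquely
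ergodic hypoelliptic stochastic flow with rational coefficients has a positive
Lyapunov exponent.
\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Lyapunov exponents $\cdot$ Stochastic differential equations $\cdot$
Anti-concentration $\cdot$ Computability}\\[2mm]
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 37H15 $\cdot$ 37M25 $\cdot$ 60H10 $\cdot$ 03D35}
\end{center}

\section{Introduction}

Let $(\varphi_t)_{t\ge0}$ be the flow of a stochastic differential equation on an
$m$-dimensional manifold, with an ergodic stationary measure $\mu$. The sign of
its top Lyapunov exponent
\[
\lambda=\lim_{T\to\infty}\frac1T\log\|D\varphi_T\|
\]
distinguishes stable from chaotic dynamics~\cite{Arnold}. Kingman~\cite{Kingman}
regarded the calculation of such limits as the foremost open problem of
subadditive ergodic theory.

Breden, Chu, Lamb and Rasmussen~\cite{BCLR} obtained rigorous enclosures of
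$\lambda$ for several two-dimensional flows. They write $\lambda$ as an ergodic
average for the projective process, solve the associated Poisson equation
numerically, and bound the residual. Their enclosures can be very tight, but they
come a posteriori, with no guarantee of success. The method also needs an
equation in $2m-1$ variables to be solved, and the projective process to be
uniquely ergodic. In high dimension the first requirement is prohibitive and the
second is difficult to verify~\cite{BBPS,BPS}.

In practice one integrates the linearised equation for a long time
$T$~\cite{BGGS}. By subadditivity, the mean finite-time exponent
$T^{-1}\E\log\|D\varphi_T\|$ is an upper bound for $\lambda$. Evidence for chaos
requires a lower bound, since the growth seen up to time $T$ might be a
transient. The classical convergence rates~\cite{LePage,Bougerol,GT} rest on a
spectral gap or on ergodicity of the projective process, and their constants are
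not explicit. Without irreducibility, even the continuity of $\lambda$ for
independent matrices is a deep theorem~\cite{AEV}; moduli of continuity for
$2\times2$ matrices are in~\cite{TV}. Explicit two-sided bounds are available for
the \emph{moment} exponents of positive order~\cite{Morris}, and estimates with
polynomial dependence on the dimension are available for the gaps between
exponents of a Gaussian block model~\cite{Drogin}.

This leaves two questions. Can $\lambda$ be enclosed a priori, in any dimension,
with no information on the projective process? Can its sign always be decided? We
answer the first positively for additive noise, and the second negatively for
hypoelliptic flows.

\subsection{The method}

Transient growth comes from cancellation: a direction expanded during one time
interval may be almost annihilated during the next. Irreducibility is the usual
way to exclude this. We instead measure every linear functional $f$ of the
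linearised flow in a norm $N(f)$ built from short products of the coefficient
matrices. This norm counts a weak coupling at its true size, however small. The
proof then has three parts.

First, over a time interval of length about one, $\log|f|$ is typically within
$S^C$ of $\log N(f)$, uniformly in $f$. We prove this by joining the Brownian
path, along a complex line, to a deterministic path on which $f$ is large.
Second, it follows that every $\log|f(D\varphi_T)|$ has variance at most $S^CT$.
Third, this allows us to replace the random matrix $D\varphi_T$ by a finite set
of deterministic matrices, whose growth rate is a spectral radius and can be
controlled by linear algebra.

Several ingredients have precedents. Anti-concentration was used to control
cancellations by Ledrappier and Young~\cite{LY}, under a nondegeneracy assumption
on the noise, and Cartan's lemma was used for quasi-periodic cocycles by
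Goldstein and Schlag~\cite{GS}. Restriction to lines is the standard way to bound
sublevel sets in high dimension~\cite{CW,NSV}. The last part is inspired
by~\cite{Bochi,Morris} and uses the Kronecker lifting of~\cite{BN}.

\subsection{Results}

Let $\cM$ be $\R^m$ or $\T^m=(\R/2\pi\mathbb Z)^m$, and fix a degree $q\ge1$. On
$\R^m$, let $(e_\alpha)$ be the monomials of degree at most $q$. On $\T^m$, let
$(e_\alpha)$ be the basis formed by the functions $\cos(k\cdot x)$ and
$\sin(k\cdot x)$ with $|k|_1\le q$. We consider
\begin{equation}\label{eq:sde}
\d X_t=b(X_t)\,\d t+\sigma\,\d B_t,\qquad \dot J_t=A(X_t)J_t,\quad J_0=I,
\end{equation}
where $b=\sum b_\alpha e_\alpha$, $A=\sum A_\alpha e_\alpha$,
$A_\alpha\in\R^{d\times d}$ and $\sigma\in\mathrm{GL}_m(\R)$. For $A=Db$ we have
$J_t=D\varphi_t$. Let $\cP_t$ be the transition kernel of $X$. We say that the
system has \emph{size} $S\ge2$ if the following hold.
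\begin{itemize}
\item[(A1)] The numbers $m$, $d$, $|b_\alpha|$, $\|A_\alpha\|$,
$\|\sigma^{\pm1}\|$ are at most $S$.
\item[(A2)] The process $X$ does not explode and has a stationary probability
measure $\mu$. If $\cM=\R^m$, then $\int e^{|x|/S}\,\d\mu\le2$.
\item[(A3)] $\int\|\cP_t(x,\cdot)-\mu\|_{\rm TV}\,\mu(\d x)\le2e^{-t/S}$ for all
$t\ge0$.
\end{itemize}
Unless stated otherwise $X_0$ has law $\mu$, and
$\lambda=\lim T^{-1}\log\|J_T\|$.

\begin{thm}\label{thm:main}
There is a constant $C$, computable from $q$ alone, such that every system of
size $S$ satisfies, for all $T\ge1$,
\begin{equation}\label{eq:main}
\frac{\E\log\|J_T\|}{T}-\frac{S^C}{\sqrt T}\;\le\;\lambda\;\le\;
\frac{\E\log\|J_T\|}{T},
\qquad
\E\left|\frac{\log\|J_T\|}{T}-\lambda\right|^2\le\frac{S^C}{T}.
\end{equation}
The same holds if $X$ is the position of a Langevin system
\begin{equation}\label{eq:langevin}
\d X_t=Y_t\,\d t,\qquad \d Y_t=(b(X_t)-\Gamma Y_t)\,\d t+\sigma\,\d B_t,
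\qquad\|\Gamma\|\le S,
\end{equation}
where (A2) and (A3) are imposed on $(X,Y)$, with the exponential moment taken
over the Euclidean coordinates.
\end{thm}

The cellular flow and the Hopf normal form with additive noise in~\cite{BCLR} are
of the form~\eqref{eq:sde}, and the pendulum studied there is of the
form~\eqref{eq:langevin}. Only the value of $C$ can be improved
in~\eqref{eq:main}. For $A(x)=\mathrm{diag}(x,-x)$ over an Ornstein--Uhlenbeck
process of unit variance and correlation time $\tau$, we have $\lambda=0$, while
the mean finite-time exponent is of order $\min(1,\sqrt{\tau/T})$. For a constant
nilpotent Jordan block, the transient lasts for a time of order $d$.

\begin{cor}\label{cor:comp}
There is an algorithm with the following property. Given a trigonometric
polynomial drift $b$ on $\T^m$ and an invertible matrix $\sigma$, both with
rational coefficients, and a rational $\varepsilon>0$, it encloses every Lyapunov
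exponent of the flow in an interval of length $\varepsilon$. In particular, every
chaotic flow in this class has a finite certificate of chaos.
\end{cor}

The mixing time may be exponentially large in general. In the following cases it
is not.

\begin{cor}\label{cor:high}
Assume (A1) and one of the following.
\begin{itemize}
\item[(i)] $\cM=\T^m$ and $\operatorname{div}b=0$.
\item[(ii)] $\cM=\R^m$ and $b(x)=V(x)-\frac12\sigma\sigma^{\top}x$, with
$\operatorname{div}V=0$ and $x\cdot V(x)=0$.
\end{itemize}
Then for $\varepsilon,\eta\in(0,1)$, a single stationary trajectory of length
$T=S^C/(\varepsilon^2\eta)$ satisfies
$|T^{-1}\log\|J_T\|-\lambda|\le\varepsilon$ with probability at least $1-\eta$.
\end{cor}

Case (ii) includes the Lorenz-96 model
\[
\d X^i=\big((X^{i+1}-X^{i-2})X^{i-1}-\nu X^i\big)\,\d t+\sqrt{2\nu}\,\d B^i,
\qquad i\in\mathbb Z/m\mathbb Z,\quad m\ge4,
\]
and the Galerkin truncations of the two- and three-dimensional Navier--Stokes
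equations with thermal noise. For these, $T$ is polynomial in the number of modes
and in $\nu^{\pm1}$.

Enclosures determine the sign of $\lambda$ whenever $\lambda\ne0$. Our last
result shows that, for the hypoelliptic flows to which~\cite{BCLR} is addressed,
no method can settle the remaining case.

\begin{thm}\label{thm:undec}
There are a manifold $\T^{m_1}\times\R^{m_2}$ and an algorithm which, given
$e\in\N$, writes down a stochastic differential equation on it with the following
properties.
\begin{itemize}
\item[(i)] The coefficients are rational polynomials, of degree bounded
independently of $e$, in the Euclidean coordinates and the sines and cosines of
the angles.
\item[(ii)] The parabolic H\"ormander condition holds. There is a unique
stationary measure, and it has compact support.
\item[(iii)] The top Lyapunov exponent $\lambda_e$ can be computed from $e$ to
any accuracy.
\item[(iv)] $\lambda_e>0$ if the $e$-th Turing machine halts, and $\lambda_e=0$
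otherwise.
\end{itemize}
Hence no algorithm decides whether such a flow is chaotic, and the positive
values $\lambda_e$ have no computable positive lower bound.
\end{thm}

Undecidability was known for Lyapunov exponents of random products of
\emph{singular} matrices~\cite{TB}, where it comes from products that vanish, and
for chaos in deterministic systems~\cite{CD}. Noise, on the other hand, tends to
make long-time statistics computable~\cite{BGR}. Theorem~\ref{thm:undec} shows
that it does not make the presence of chaos decidable.

Section~\ref{sec:anti} proves the anti-concentration estimate, and
Section~\ref{sec:rate} deduces Theorem~\ref{thm:main}. The corollaries are proved
in Section~\ref{sec:cor} and Theorem~\ref{thm:undec} in Section~\ref{sec:undec}.
Section~\ref{sec:outlook} discusses limitations and open questions.

\section{Anti-concentration of the linearised flow}\label{sec:anti}

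\subsection{General framework}

The letter $C$ denotes constants that depend only on $q$ and may change from line
to line. All of them are effective. Since $S\ge2$, constant factors can be
absorbed in $S^C$. The number of indices $\alpha$ is at most $S^C$. We
treat~\eqref{eq:sde} first and~\eqref{eq:langevin} in Section~\ref{sec:langevin}.

Changing the unit of time by a power of $S$ replaces $S$ by a power of itself. On
the torus we may therefore assume that $|b|\le1$ and $\|\sigma\|\le1$.

We observe the system at random times. Let $r_1,r_2,\dots$ be independent,
uniform on $[1/2,1]$ and independent of $X$. Set
\[
t_n=r_1^2+\dots+r_n^2,\qquad \xi_n=X_{t_n},\qquad
R_n=J_{t_n}J_{t_{n-1}}^{-1},\qquad \Pi_n=R_n\cdots R_1=J_{t_n}.
\]
By the Markov property, the matrix $R_n$ is conditionally independent of all the
other steps given $(\xi_{n-1},\xi_n)$.

For $r\in\C$ and a bounded path $x:[0,1]\to\C^m$, let $R(r,x)$ be the value at
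$u=1$ of the solution of $R'=r^2A(x(u))R$, $R(0)=I$. Then $R_1=R(r_1,x)$ with
$x(u)=X_{r_1^2u}$. On the torus, this path is lifted to $\R^m$ with
$x(0)\in[-\pi,\pi]^m$. Put
\[
\rho=1+\sup_u|x(u)|_\infty\quad\text{on }\R^m,\qquad
\rho=\exp\sup_u|x(u)|_\infty\quad\text{on }\T^m.
\]
We have $\sup_u|x(u)|\le|X_0|+\int_0^1|b(X_t)|\,\d t+\sup_{t\le1}|\sigma B_t|$,
and likewise for each coordinate. Using stationarity and (A2) on $\R^m$, and the
normalisation above on $\T^m$, we obtain
\begin{equation}\label{eq:mom}
\E\rho^p\le S^{C_p}\qquad(p\ge1),
\end{equation}
where $C_p$ depends only on $p$ and $q$.

\subsection{A norm adapted to the coefficients}

Let $\fA$ be the real algebra generated by $I$ and the $A_\alpha$. It contains
all the matrices $R_n^{\pm1}$. For a word $w=\alpha_1\dots\alpha_j$ we write
$A_w=A_{\alpha_1}\cdots A_{\alpha_j}$. For a linear functional $f$ on $\fA$, we
write $f(U\,\cdot)$ for the functional $U'\mapsto f(UU')$, and similarly on the
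other side. Set $D=d^2$.

\begin{lem}\label{lem:norm}
There are a norm $N$ on the dual of $\fA\otimes\C$ and a submultiplicative norm
$\an{\cdot}$ on $\fA\otimes\C$, with $\an I=1$, such that:
\begin{itemize}
\item[(i)] $|f(I)|\le N(f)$ and $N(f(U\,\cdot))\le\an U N(f)$, so that
$|f(U)|\le\an U N(f)$;
\item[(ii)] $\an{A_\alpha}\le S^C$ for all $\alpha$;
\item[(iii)] for every real $f$, there are $0\le j<D$ and
$y_1,\dots,y_j\in[-\pi,\pi]^m$ with
\[
|f(A(y_j)\cdots A(y_1))|\ge e^{-S^C}N(f).
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal T=\sum_\alpha A_\alpha\otimes A_\alpha$, a $D\times D$ matrix, and
let $\Lambda=1+D\|\mathcal T\|\le S^C$. Extend $f$ linearly to all matrices and
put
\[
c_j=\sum_{|w|=j}|f(A_w)|^2=(f\otimes\bar f)(\mathcal T^j),\qquad
N(f)^2=\sum_{j=0}^{D-1}\Lambda^{-j}c_j .
\]
The $i$-th coefficient of the characteristic polynomial of $\mathcal T$ has
modulus at most $\binom Di\|\mathcal T\|^i\le\Lambda^i$. By the Cayley--Hamilton
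theorem, $c_D\le\sum_{i=1}^D\Lambda^ic_{D-i}=\Lambda^DN(f)^2$. Hence
\[
\sum_\alpha N(f(A_\alpha\,\cdot))^2=\sum_{j=1}^D\Lambda^{1-j}c_j\le2\Lambda N(f)^2 .
\]
In particular, if $N(f)=0$ then $f$ vanishes on all words, so $N$ is a norm. Let
$\an U$ be the operator norm of $f\mapsto f(U\,\cdot)$. This gives (i) and (ii).

There are at most $e^{S^C}$ words of length less than $D$, so one of them
satisfies $|f(A_w)|\ge e^{-S^C}N(f)$. Each $A_\alpha$ is the integral of $A(y)$
against a signed measure on $[-\pi,\pi]^m$ of total variation at most $C$. On the
torus this is the formula for Fourier coefficients. On $\R^m$, set to zero the
variables that do not occur in $e_\alpha$, and interpolate in the at most $q$
remaining ones. Substituting these integrals into $A_w$ gives (iii).
\end{proof}

Gr\"onwall's inequality now gives
\begin{equation}\label{eq:gron}
\an{R(r,x)^{\pm1}}\le\exp\Big(|r|^2\int_0^1\an{A(x(u))}\,\d u\Big).
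\end{equation}
From here on, all functionals are real.

\subsection{The main estimate}

\begin{prop}\label{prop:anti}
There is a measurable function $M$ with $\E M(\xi_0,\xi_1)^2\le S^C$ such that,
almost surely, for all $f\ne0$,
\[
\E\Big[\log^2\frac{|f(R_1)|}{N(f)}\;\Big|\;\xi_0,\xi_1\Big]\le M(\xi_0,\xi_1)^2 .
\]
\end{prop}

We use Cartan's estimate~\cite[Ch.~I, Theorem~11]{Levin} in the following form.
If $g$ is entire, $g(0)\ne0$, and $|g(s)|\le e^{G}|g(0)|$ for $|s|\le11$, where
$G>0$, then for all $H>0$
\begin{equation}\label{eq:cartan}
\mathrm{Leb}\{s\in[0,2]:|g(s)|\le e^{-H}|g(0)|\}\le Ce^{-H/G}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:anti}]
\step{1}{Reduction to a tail bound}
Define $M^2$ as the supremum of the conditional expectation over a countable
dense subset of $\{N(f)=1\}$. By Fatou's lemma, the inequality then holds for all
$f$. By monotone convergence, it suffices to prove $\E\log^2|f(R_1)|\le S^C$ when
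$f$ is a measurable function of $(\xi_0,\xi_1)$ that takes finitely many values,
all with $N(f)=1$. By~\eqref{eq:gron}, $\log|f(R_1)|\le(S\rho)^C$, so the
positive part is controlled by~\eqref{eq:mom}. It remains to show that
\begin{equation}\label{eq:tail}
\Pb\big(|f(R_1)|\le e^{-L}\big)\le S^CL^{-3}\qquad\text{for }L\ge S^{C_1},
\end{equation}
for some $C_1=C_1(q)$. Set
\[
K=L^c,\qquad n=\lceil\exp(L^{1/4})\rceil .
\]
We choose $c>0$ small and then $C_1$ large, depending only on $q$, so that every
quantity $(SK)^C$ in Steps 2--5 is at most $L^{1/8}$. By~\eqref{eq:mom} with
$p=3/c$, the event $\{\rho>K\}$ satisfies the bound in~\eqref{eq:tail}. We are
left with
\[
E=\{\rho\le K,\ |f(R_1)|\le e^{-L}\}.
\]

\step{2}{A path on which $f$ is large}
For each value of $f$ we find $r^*\in[0,2d]$ and a step function
$x^*:[0,1]\to[-\pi,\pi]^m$, with fewer than $D$ jumps, such that
\begin{equation}\label{eq:anchor}
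|f(R(r^*,x^*))|\ge e^{-S^C}.
\end{equation}
Take $y_1,\dots,y_j$ from Lemma~\ref{lem:norm}(iii). If $j=0$, take $r^*=0$.
Otherwise let
\[
\Phi(\tau)=f\big(e^{\tau_jA(y_j)}\cdots e^{\tau_1A(y_1)}\big),\qquad\tau\in\C^j .
\]
This function is entire, and $|\Phi(\tau)|\le\exp(S^C\sum|\tau_i|)$. Its
derivative $\partial_1\cdots\partial_j\Phi(0)$ has modulus at least $e^{-S^C}$.
By Cauchy's formula, $|\Phi(\hat\tau)|\ge e^{-S^C}$ at some $\hat\tau$ with all
$|\hat\tau_i|=1$.

Solve $8w_i+\bar w_i/8=\hat\tau_i-2$, which gives $|w_i|<1/2$, and put
$\tau_i(z)=2+w_iz+\bar w_i/z$. Then $\tau(8)=\hat\tau$, and
$\tau(z)\in[1,3]^j$ for $|z|=1$. Hadamard's three-circles theorem gives
\[
|\Phi(\hat\tau)|^2\le\max_{|z|=1}|\Phi(\tau(z))|\,\max_{|z|=64}|\Phi(\tau(z))| .
\]
The last factor is at most $e^{S^C}$. So $|\Phi(\tau)|\ge e^{-S^C}$ at some
$\tau\in[1,3]^j$. Let $r^{*2}=\sum\tau_i$, and let $x^*$ take the values $y_i$ on
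consecutive intervals of lengths $\tau_i/r^{*2}$. This proves~\eqref{eq:anchor}.

\step{3}{Removing the drift}
Let $\Q$ be the law of $(r_1,x)$ for the equation with $b=0$ and the same initial
law. The drift is bounded by $(SK)^C$ as long as $\rho\le K$. By Girsanov's
theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:girs}
\Pb(E)\le\exp((SK)^C)\,\Q(E)^{1/2}.
\end{equation}
Write $r=r_1$ and $x_k=x(k/n)$. Under $\Q$, the path $x$ is the piecewise linear
interpolation of $x_0,\dots,x_n$ plus $r\sigma\beta$. Here $\beta$ consists of
$n$ independent standard Brownian bridges and is independent of
$(r,x_0,\dots,x_n)$. We have
\begin{equation}\label{eq:beta}
\Q\big(\sup_u|\beta(u)|_\infty>n^{-1/4}\big)\le2mn\,e^{-2\sqrt n}.
\end{equation}

\step{4}{Restriction to complex lines}
Let $\ell=K$ on $\R^m$ and $\ell=\log K$ on $\T^m$. Fix $x_0$, $x_n$ and $\beta$
with $|x_0|_\infty,|x_n|_\infty\le\ell$ and $\sup|\beta|_\infty\le n^{-1/4}$.
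This fixes $f$, and hence $r^*$ and $x^*$. The quantity $f(R_1)$ becomes an
entire function $F$ of $\zeta=(r,x_1,\dots,x_{n-1})$. On the event $E$, the
vector $\zeta$ belongs to the first of the two sets
\[
\cZ=\{r\in[\tfrac12,1],\ |x_k|_\infty\le\ell\}\quad\subset\quad
\cZ'=\{r\in[\tfrac14,2],\ |x_k|_\infty\le\ell+1\}.
\]
Define
\[
\zeta^*=\big(r^*,x^*(1/n),\dots,x^*(1-1/n)\big),\qquad
T_s\zeta=\zeta^*+s(\zeta-\zeta^*).
\]
Let $\zeta\in\cZ'$ and $s\in\C$ with $|s|\le11$. The first component of
$T_s\zeta$ has modulus at most $Cd$. The corresponding complex path has
coordinates of modulus at most $C(\ell+1)$, because $S^Cn^{-1/4}\le1$. Along this
path $\an A\le(SK)^C$, so~\eqref{eq:gron} gives
$|F(T_s\zeta)|\le\exp(L^{1/8})$.

The path corresponding to $\zeta^*$ is within $S^Cn^{-1/4}$ of $x^*$, except on
at most $2D+2$ intervals of length $1/n$. By Gr\"onwall's inequality,
\[
|F(\zeta^*)-f(R(r^*,x^*))|\le\exp((SK)^C)\,n^{-1/4}
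\le\exp(L^{1/8}-L^{1/4}/4).
\]
Together with~\eqref{eq:anchor}, this gives $|F(\zeta^*)|\ge\exp(-2L^{1/8})$. We
apply~\eqref{eq:cartan} to $g(s)=F(T_s\zeta)$, with $G=3L^{1/8}$ and $H=L/2$, and
obtain
\begin{equation}\label{eq:line}
\mathrm{Leb}\{s\in[0,2]:|F(T_s\zeta)|\le e^{-L}\}\le\exp(-L^{3/4})
\qquad(\zeta\in\cZ').
\end{equation}

\step{5}{Averaging over the lines}
Under $\Q$ and given $x_0$, the density of $(\zeta,x_n)$ is
\[
\varpi(\zeta,x_n)=2\prod_{k=1}^n
\frac{(n/2\pi r^2)^{m/2}}{|\det\sigma|}
\exp\Big(-\frac{n|\sigma^{-1}(x_k-x_{k-1})|^2}{2r^2}\Big),
\qquad r\in[\tfrac12,1].
\]
Extend this formula to $r\in[\frac14,2]$; the total mass is then less than $4$.
On $\cZ'$, the quantities $|\nabla_\zeta\log\varpi|$ and $|\zeta-\zeta^*|$ are at
most $(nSK)^C$, and so is the dimension of $\zeta$. Hence there is
$\delta\ge(nSK)^{-C}$ with the following property. For $s\in[1,1+\delta]$ we have
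$T_s^{-1}\cZ\subset\cZ'$, and on $T_s^{-1}\cZ$
\[
\varpi(T_s\zeta,x_n)\det DT_s\le2\varpi(\zeta,x_n).
\]
Change variables by $T_s$, average over $s\in[1,1+\delta]$ and
use~\eqref{eq:line}. This yields
\[
\int_{\cZ}\mathbf 1_{|F|\le e^{-L}}\,\varpi\,\d\zeta
\le\frac2\delta\exp(-L^{3/4})\int_{\cZ'}\varpi\,\d\zeta .
\]
Now integrate over $x_n$, $x_0$ and $\beta$, and add~\eqref{eq:beta}. Since
$\delta^{-1}\le\exp(CL^{1/4})$, we get $\Q(E)\le\exp(-L^{1/2})$.
By~\eqref{eq:girs}, $\Pb(E)\le L^{-3}$, which proves~\eqref{eq:tail}.
\end{proof}

\subsection{Langevin equations}\label{sec:langevin}

Proposition~\ref{prop:anti} also holds for~\eqref{eq:langevin}, with
$\xi_n=(X_{t_n},Y_{t_n})$. The following changes are needed.

Add $\sup_{t\le t_1}|Y_t|_\infty$ to $\rho$. On the torus, rescale time and
velocity by a power of $S$ so that $\int e^{p|y|}\,\d\mu\le2$ for the largest
exponent $p=p(q)$ with which~\eqref{eq:mom} is used. Jensen's inequality then
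gives $\E\exp(p\int_0^1|Y_t|\,\d t)\le2$, and~\eqref{eq:mom} follows.

In Step 3, remove the drift $b(X)-\Gamma Y$, and record also the velocities $v_k$
at the mesh points. Under $\Q$, the path $x$ is the cubic Hermite interpolation
of the values $x_k$ and the slopes $r^2v_k$, plus $r^3\sigma\beta$. The remainder
$\beta$ is independent of the recorded variables. It consists of $n$ independent
copies of a fixed continuous Gaussian process, scaled by $n^{-3/2}$, so it
satisfies~\eqref{eq:beta} for large $n$.

In Step 4, fix $v_0$ and $v_n$, and include $v_1,\dots,v_{n-1}$ in $\zeta$.
Require $|v_k|_\infty\le K$ in $\cZ$ and $|v_k|_\infty\le K+1$ in $\cZ'$, and set
$v_k=0$ in $\zeta^*$. The slopes change the path by at most $(SK)^C/n$, so the
bounds on $F$ are unchanged. In Step 5, the density is again a product of
Gaussian transition densities, and its logarithmic gradient is at most $(nSK)^C$.

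Section~\ref{sec:rate} applies to both equations without change.

\section{From anti-concentration to the enclosure}\label{sec:rate}

\subsection{Fluctuations of matrix coefficients}

For $f\ne0$ and $n\ge1$ put
\[
u_n(x,f)=\E_x\log|f(\Pi_n)|,\qquad\bar u_n(f)=\E\log|f(\Pi_n)|,
\]
where $\E_x$ denotes expectation given $\xi_0=x$. Since the $R_j$ are invertible
in $\fA$, multiplying the argument of $f$ by them never produces the zero
functional.

\begin{lem}\label{lem:forget}
There is a function $\Psi$ with $\|\Psi\|_{L^2(\mu)}\le S^C$ such that, for
$\mu$-almost every $x$,
\[
|u_n(x,f)-\bar u_n(f)|\le\Psi(x)\qquad\text{for all }n\ge1,\ f\ne0 .
\]
\end{lem}

\begin{proof}
Let $W_j=\log N(f(R_n\cdots R_{j+1}\,\cdot))$ for $1\le j\le n$. Then
\begin{equation}\label{eq:tele}
\log|f(\Pi_n)|=\big(\log|f(\Pi_n)|-W_1\big)+\sum_{j=2}^n(W_{j-1}-W_j)+\log N(f).
\end{equation}
By Proposition~\ref{prop:anti} and conditional independence, the first bracket
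has $\E_x$-expectation of modulus at most $\E_xM(\xi_0,\xi_1)$.

The difference $W_{j-1}-W_j$ depends only on the process after time $t_{j-1}$. By
Lemma~\ref{lem:norm}(i) and~\eqref{eq:gron}, its modulus is at most
$\vartheta_j=\int_{t_{j-1}}^{t_j}\an{A(X_t)}\,\d t$. Let $w(x)=\E_x\vartheta_1$,
so that $\|w\|_{L^4(\mu)}\le S^C$. Let $\cP$ be the transition kernel of
$(\xi_n)$. The expectations of $W_{j-1}-W_j$ under $\E_x$ and under $\E$ differ
by at most $\psi_{j-1}(x)$, where
\[
\psi_k(x)=\int w\,\d|\cP^k(x,\cdot)-\mu|
\le\big(2\|\cP^k(x,\cdot)-\mu\|_{\rm TV}\big)^{1/2}
\big(\cP^kw^2(x)+\mu(w^2)\big)^{1/2}.
\]
Since $t_k\ge k/4$, assumption (A3) and the Cauchy--Schwarz inequality give
$\|\psi_k\|_{L^2(\mu)}\le Ce^{-k/(16S)}\|w\|_{L^4(\mu)}$. We can therefore take
$\Psi(x)=\E_xM+\E M+\sum_{k\ge1}\psi_k(x)$.
\end{proof}

The decomposition~\eqref{eq:tele} also shows that $\log|f(\Pi_n)|$ is square
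integrable, and that
\begin{equation}\label{eq:comparable}
|\bar u_n(f)-\log N(f)|\le nS^C .
\end{equation}

\begin{lem}\label{lem:var}
For all $n\ge1$ and $f\ne0$, we have
$\operatorname{Var}\log|f(\Pi_n)|\le S^Cn$.
\end{lem}

\begin{proof}
Let $Z=\log|f(\Pi_n)|$, and let $\mathcal F_j$ be generated by $\xi_0$ and the
first $j$ steps. Let $\Pi'$ be an independent copy of $\Pi_{n-j}$, with
expectation $\E'$. By the Markov property and Lemma~\ref{lem:forget},
\[
\big|\E[Z\mid\mathcal F_j]-\E'\log|f(\Pi'R_j\Pi_{j-1})|\big|\le\Psi(\xi_j).
\]
(For $j=n$ we have $\Pi'=I$, and the left-hand side vanishes.) The functional
$f(\Pi'\cdot\Pi_{j-1})$ is conditionally independent of $R_j$ given
$(\xi_{j-1},\xi_j)$. By Proposition~\ref{prop:anti},
\[
\big\|\E'\log|f(\Pi'R_j\Pi_{j-1})|-\E'\log N(f(\Pi'\cdot\Pi_{j-1}))\big\|_{L^2}
\le S^C .
\]
Thus $\E[Z\mid\mathcal F_j]$ is within $S^C$, in $L^2$, of an
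$\mathcal F_{j-1}$-measurable variable. Hence every martingale increment
$\E[Z\mid\mathcal F_j]-\E[Z\mid\mathcal F_{j-1}]$ has $L^2$ norm at most $S^C$.
The same holds for $\E[Z\mid\mathcal F_0]-\E Z$, by Lemma~\ref{lem:forget}.
Summing the squares proves the lemma.
\end{proof}

\subsection{Comparison with a spectral radius}

Write $a_n=\E\log\|\Pi_n\|$.

\begin{prop}\label{prop:U}
For every $n\ge1$ there is a deterministic $D\times D$ matrix $\cU$ such that
\[
\big|a_{nk}-\tfrac12\log\|\cU^k\|\big|\le kS^C\sqrt n\qquad\text{for all }k\ge1 .
\]
\end{prop}

\begin{proof}
By~\eqref{eq:comparable}, the homogeneous function $f\mapsto e^{\bar u_n(f)}$ is
comparable to a norm on $\fA^*$. Among the bases of $\fA^*$ whose elements
satisfy $\bar u_n=0$, choose one, $(f_i)$, whose determinant has modulus at least
half of the supremum. Let $(U_i)$ be the dual basis of $\fA$; it has at most $D$
elements. Replacing $f_i$ by $e^{-\bar u_n(f)}f$ multiplies the determinant by
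$e^{-\bar u_n(f)}f(U_i)$. Therefore
\begin{equation}\label{eq:auer}
\bar u_n(f)\ge\log|f(U_i)|-\log2\qquad\text{for all }f\ne0\text{ and all }i.
\end{equation}
Let $s_k=\log\max_{|w|=k}\|U_w\|$, where the $U_w$ are the products of the $U_i$.

We first bound $a_{nk}$ from above. We have $\Pi_n=\sum_if_i(\Pi_n)U_i$, and the
variables $\log|f_i(\Pi_n)|$ are centred. By Lemma~\ref{lem:var},
\[
\E\log\sum_i|f_i(\Pi_n)|\le\log D
+\Big(\sum_i\operatorname{Var}\log|f_i(\Pi_n)|\Big)^{1/2}\le S^C\sqrt n .
\]
Expanding each of the $k$ blocks of $\Pi_{nk}$ in the basis $(U_i)$ and using
stationarity, we get $a_{nk}\le s_k+kS^C\sqrt n$.

For the lower bound, let $h=\log2+\mu(\Psi)$. We claim that
\[
\bar u_{nk}(f)\ge\log|f(U_w)|-kh\qquad\text{for all }f\ne0,\ |w|=k .
\]
For $k=1$ this follows from~\eqref{eq:auer}. For $k>1$, write $U_w=U_{w'}U_i$ and
assume $f(U_w)\neq0$. We use in turn Lemma~\ref{lem:forget}, the induction
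hypothesis and~\eqref{eq:auer}:
\begin{align*}
\bar u_{nk}(f)&\ge\E\,\bar u_{n(k-1)}(f(\cdot\,\Pi_n))-\mu(\Psi)\\
&\ge\E\log|f(U_{w'}\Pi_n)|-(k-1)h-\mu(\Psi)
\;\ge\;\log|f(U_{w'}U_i)|-kh .
\end{align*}
Taking for $f$ a suitable matrix entry gives $a_{nk}\ge s_k-\log d-kh$.

Finally, let $\cU=\sum_iU_i\otimes U_i$. Then $\|\cU^k\|\le D^ke^{2s_k}$. In the
other direction, $e^{2s_k}\le\sum_w\|U_w\|_{\rm HS}^2\le d\,\|\cU^k\|$, since the
sum equals $\langle\iota,\cU^k\iota\rangle$ for the identity tensor
$\iota\in\R^d\otimes\R^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $a_n$ is subadditive, and $|a_n|\le nS^C$. Let
$\gamma=\lim a_n/n$ and $\Delta_n=a_n-n\gamma\ge0$. Fix $n$, take $\cU$ from
Proposition~\ref{prop:U}, and let $\kappa$ be its spectral radius. Letting
$k\to\infty$ gives
\[
|n\gamma-\tfrac12\log\kappa|\le S^C\sqrt n,
\]
and in particular $\kappa>0$. In Schur form, $\cU$ is the sum of a diagonal
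matrix of norm $\kappa$ and a strictly triangular matrix of norm at most
$2\|\cU\|$. Any product of these two matrices that contains the second one $D$
times vanishes. Hence
\[
\|\cU^k\|\le(2\kappa)^k\,(2\|\cU\|/\kappa)^{D}.
\]
Using Proposition~\ref{prop:U} for $k$ and for $1$, we obtain
\[
\Delta_{nk}\le D\Delta_n+(k+D)S^C\sqrt n .
\]
With $k=4D^2$, this implies
\[
\frac{\Delta_{nk}}{\sqrt{nk}}\le\frac12\,\frac{\Delta_n}{\sqrt n}+S^C .
\]
Since $\Delta_1\le S^C$, we have $\Delta_n\le S^C\sqrt n$ whenever $n$ is a power
of $k$. Expanding $n$ in base $k$ and using subadditivity extends this to all
$n$.

Up to an error of $\log d$, the variable $\log\|\Pi_n\|$ is the maximum of the
variables $\log|f(\Pi_n)|$, where $f$ runs over the matrix entries that do not
vanish on $\fA$. Lemma~\ref{lem:var} gives
$\operatorname{Var}\log\|\Pi_n\|\le S^Cn$. Therefore
\[
\big\|\log\|\Pi_n\|-n\gamma\big\|_{L^2}\le S^C\sqrt n .
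\]
Given $T\ge1$, let $n=\lfloor T/\E r_1^2\rfloor$. As $t_n$ is independent of $X$,
\[
\big\|\log\|J_T\|-\log\|\Pi_n\|\big\|_{L^2}
\le\|T-t_n\|_{L^2}\,\|A\|_{L^2(\mu)}\le S^C\sqrt T .
\]
It follows that $\gamma=\lambda\,\E r_1^2$ and that
$\|\log\|J_T\|-\lambda T\|_{L^2}\le S^C\sqrt T$. This gives the lower bound and
the mean square bound in~\eqref{eq:main}. The upper bound is subadditivity.
\end{proof}

\section{Computability and high-dimensional examples}\label{sec:cor}

Let $\mathcal Q(x,\cdot)$ be the law of $x+\sigma B_1$ on $\cM$.

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
The kernel $\mathcal Q$ dominates a computable positive multiple of the uniform
probability measure. Girsanov's theorem gives
\[
\mathcal Q(x,E)^2\le\exp(\sup|\sigma^{-1}b|^2)\,\cP_1(x,E).
\]
So there is a computable $\eta>0$ such that $\cP_1(x,E)\ge\eta$ for all $x$ and
all sets $E$ of measure at least $1/2$. Every set or its complement is of this
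kind, and therefore
$\|\cP_1(x,\cdot)-\cP_1(x',\cdot)\|_{\rm TV}\le1-\eta$. This gives
$\|\cP_t(x,\cdot)-\mu\|_{\rm TV}\le(1-\eta)^{\lfloor t\rfloor}$ for all $x$, and
hence a computable size $S$.

Choose $T$ so that the enclosure~\eqref{eq:main} is narrow enough. The variable
$\log\|J_T\|$ is a bounded Lipschitz function of the path, with computable
constants. Start the equation at $0$, discard a long enough initial time
interval, and use the Euler scheme with its strong error bound. This approximates
$\E\log\|J_T\|$, to any prescribed accuracy, by a finite-dimensional Gaussian
integral of a bounded computable function, and such an integral is computable.

The sum of the first $k$ exponents is the top exponent of $\wedge^kJ_t$. This
matrix solves an equation of the form~\eqref{eq:sde} with the same degree, so the
argument applies to it too.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
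The measure $\mu$ is uniform in case (i) and standard Gaussian in case (ii). In
case (ii), the identity $x\cdot V=0$ rules out explosion. So (A2) holds with
$S^C$ in place of $S$.

Both measures satisfy a logarithmic Sobolev inequality with a dimension-free
constant~\cite[Chapter~5]{BGL}. The vector fields $b$ in case (i) and $V$ in case
(ii) preserve $\mu$, so they do not contribute to the dissipation of the relative
entropy $\mathrm{Ent}$. Thus, for $t\ge1$,
\[
\mathrm{Ent}(\cP_t(x,\cdot)\,|\,\mu)\le
e^{-(t-1)/S^C}\,\mathrm{Ent}(\cP_1(x,\cdot)\,|\,\mu).
\]
By Girsanov's theorem,
\[
\mathrm{Ent}(\cP_1(x,\cdot)\,|\,\mu)\le
\tfrac12\,\E_x\int_0^1|\sigma^{-1}b(X_t)|^2\,\d t
+\E_x\log\frac{\d\mathcal Q(x,\cdot)}{\d\mu}(X_1).
\]
The logarithm is at most $S^C$ in case (i) and at most $S^C+|X_1|^2/2$ in case
(ii). So the right-hand side has $\mu$-average at most $S^C$. By Pinsker's
inequality, and since total variation distances are at most one, (A3) holds with
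$S^C$ in place of $S$. Theorem~\ref{thm:main} and Chebyshev's inequality finish
the proof.
\end{proof}

\section{Undecidability of chaos}\label{sec:undec}

We build a flow in which an angle can wind around the circle exactly when a
Diophantine equation has a solution, and whose Lyapunov exponent equals the mean
winding speed. The arithmetic encoding goes back to Richardson~\cite{Richardson}
and, for rational coefficients, to Laczkovich~\cite{Laczkovich}. A related
encoding by matrix exponentials appears in~\cite{OPSW}. The computation for the
last two coordinates is that of isotropic Brownian flows~\cite{BH}. The notation
of this section is independent of that of the previous ones.

\subsection{Encoding a Diophantine equation}

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, there is an
integer polynomial $P(e,n_1,\dots,n_k)$ such that the $e$-th Turing machine halts
if and only if $P(e,\cdot)$ has a zero in $\N^k$, where $0\in\N$. Let $p\ge1$ be
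its degree in $n$. For $x=(x_0,\dots,x_k)\in[0,\infty)^{k+1}$, put
\[
H(x)=x_0^p\,P(e,x_1/x_0,\dots,x_k/x_0),\qquad K(x)=c_e(1+x_0+\dots+x_k)^p .
\]
Here $c_e\ge4$ is an integer, computable from $e$, so large that
$K(x)\ge4\sum_i|\partial_iH(y)|$ whenever $|y-x|_\infty\le1$. Define
\[
g_e(x)=1-9(x_0-3)^2-4H(x)^2-K(x)^2\sum_{i=0}^k\sin^2x_i .
\]

\begin{lem}\label{lem:g}
The function $g_e$ takes a positive value on $[0,\infty)^{k+1}$ if and only if
the $e$-th machine halts.
\end{lem}

\begin{proof}
If $P(e,n)=0$, then $g_e(\pi,\pi n)=1-9(\pi-3)^2>0$. Conversely, suppose that
$g_e(x)>0$. Then $|x_0-3|<1/3$, $|H(x)|<1/2$ and $|\sin x_i|<1/K(x)$. The nearest
point of $\pi\N^{k+1}$ therefore has the form $(\pi,\pi n)$, and it differs from
$x$ by at most $\pi/(2K(x))$ in each coordinate. So
$\pi^p|P(e,n)|=|H(\pi,\pi n)|\le\frac12+\frac\pi8<1$, and $P(e,n)=0$.
\end{proof}

Consider the functions $x^\alpha$, $x^\alpha\cos2x_i$ and $x^\alpha\sin2x_i$ with
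$|\alpha|\le2p$. Multiply them by $e^{-c(x_0+\dots+x_k)}$ and list them as a
vector $z(x)\in\R^d$. They are linearly independent, so the vectors $z(x)$ span
$\R^d$. We have $\partial_iz=A_iz$ for commuting matrices $A_i$. We fix the
integer $c$ so large that all the $A_i+A_i^\top$ are negative definite. The $A_i$
and $z_*=z(0)$ have integer entries and do not depend on $e$. There is a nonzero
rational linear form $\ell_e$, computable from $e$, such that
\[
\ell_e(z(x))=e^{-c(x_0+\dots+x_k)}g_e(x).
\]
Let $\mathcal C$ be the closed convex hull of $\{z(x):x\in[0,\infty)^{k+1}\}$. It
is compact, and $\ell_e\le0$ on $\mathcal C$ if and only if the machine does not
halt.

\subsection{The flow}

The state is $(\theta,z,\phi,y)\in\T^{k+4}\times\R^d\times\T\times\T^2$. The
components of $\theta$ are indexed by $0,\dots,k$ and three further labels
$\mathrm a,\mathrm b,\mathrm c$, and we put $u_i=1-\cos\theta_i$. Let $\theta$ be
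a standard Brownian motion, and let
\begin{align*}
\dot z&=\sum_{i=0}^ku_iA_iz+u_{\rm a}(z_*-z),\\
\dot\phi&=\Omega:=u_{\rm b}(1-\cos\phi)+u_{\rm c}\,\ell_e(z)(1+\cos\phi),\\
\d y&=\sum_\kappa\frac2{|\kappa|^2}\Big[(1+\tfrac\Omega8)\,\kappa^\perp
\big(\sin(\kappa\cdot y)\,\d B^1_\kappa+\cos(\kappa\cdot y)\,\d B^2_\kappa\big)\\
&\hspace{28mm}+(1-\tfrac\Omega8)\,\kappa
\big(\sin(\kappa\cdot y)\,\d B^3_\kappa+\cos(\kappa\cdot y)\,\d B^4_\kappa\big)\Big].
\end{align*}
Here $\kappa$ runs over $(1,0),(1,1),(0,1),(-1,1)$, and all the Brownian motions
are independent. The It\^o and Stratonovich forms coincide, because the
corrections from sines and cosines cancel. Property (i) of
Theorem~\ref{thm:undec} is clear.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
\step{1}{H\"ormander condition}
The noise fields span the $\theta$ and $y$ directions. Write the drift as
$\sum u_iV_i$. Its first two brackets with $\partial_{\theta_i}$ are
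$\sin\theta_i\,V_i$ and $\cos\theta_i\,V_i$. The $V_i$ have no $\theta$
component, so at each point the ideal generated by the noise fields spans all the
$V_i$ and their iterated brackets.

For $0\le i\le k$, the bracket $[V_{\rm a},V_i]$ is the constant field $A_iz_*$.
Further brackets with $V_0,\dots,V_k$ give the constant fields $A^\alpha A_iz_*$.
These span $\R^d$, since the $A_i$ commute and are invertible and the $z(x)$
span. Bracketing a suitable constant field with $V_{\rm c}$ gives
$(1+\cos\phi)\partial_\phi$. Together with
$V_{\rm b}=(1-\cos\phi)\partial_\phi$, this gives $\partial_\phi$.

\step{2}{Unique ergodicity}
The balls $\{|z|\le R\}$ with $R\ge|z_*|$ are invariant. So is the convex set
$\mathcal C$, because it is invariant under each of the flows of
$V_0,\dots,V_k,V_{\rm a}$. The distance between two solutions of the $z$-equation
is multiplied by at most $\exp(-\int_0^tu_{\rm a})$, which tends to zero almost
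surely. Hence stationary measures exist, and they are carried by
$\{z\in\mathcal C\}$. By Step 1 they are absolutely continuous, and the semigroup
is strong Feller~\cite{Hairer}.

By the support theorem~\cite{SV}, the support of a stationary measure is
invariant under the trajectories obtained with piecewise constant controls
$u_i\in[0,2]$. Using $u_{\rm a}$ alone sends $z$ towards $z_*$. Using $u_{\rm b}$
alone then sends $\phi$ towards $0$. The variables $\theta$ and $y$ can be
steered freely. So the point $o=(0,z_*,0,0)$ lies in the support of every
stationary measure. Distinct ergodic measures of a strong Feller semigroup have
disjoint supports~\cite{HM}. The stationary measure $\mu$ is therefore unique,
which proves (ii).

\step{3}{The exponent}
Let $\bar\Omega=\int\Omega\,\d\mu$. The derivative of the flow is block
triangular in $(\theta,z,\phi,y)$, so $\lambda_e$ is the largest of the top
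exponents of the four diagonal blocks~\cite{FK}.

The $\theta$ block has exponent $0$, and the $z$ block is a contraction. For
fixed $\theta_0$, $z_0$ and noise, the map $\phi_0\mapsto\phi_t$ is a circle
diffeomorphism, so its derivative has integral $2\pi$. By Markov's inequality and
the Borel--Cantelli lemma, its exponent is at most $0$ for almost every $\phi_0$.
Since $\mu$ is absolutely continuous, the $\phi$ block has exponent at most $0$.

The $y$ block solves an It\^o equation $\d v=\sum_jM_jv\,\d\beta_j$, with
independent Brownian motions $\beta_j$. The matrices $M_j$ are
$2(1+\Omega/8)\hat\kappa^\perp\hat\kappa^\top$ and
$2(1-\Omega/8)\hat\kappa\hat\kappa^\top$, where $\hat\kappa=\kappa/|\kappa|$. Let
$\hat v=v/|v|$, and let $\alpha_\kappa$ be the angle between $v$ and $\kappa$.
The drift of $\log|v|$ is
\[
\frac12\sum_j\big(|M_j\hat v|^2-2\langle M_j\hat v,\hat v\rangle^2\big)
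=2\big[(1+\tfrac\Omega8)^2-(1-\tfrac\Omega8)^2\big]
\sum_\kappa\cos^2\alpha_\kappa\cos2\alpha_\kappa=\Omega ,
\]
because the last sum equals $1$ for four directions spaced by $\pi/4$. The
martingale part has bounded coefficients, so the $y$ block has exponent
$\bar\Omega$. Thus $\lambda_e=\max(0,\bar\Omega)$.

The infimum and the supremum of $T^{-1}\E\int_0^T\Omega\,\d t$, over initial
points with $|z|\le|z_*|$, are computable and enclose $\bar\Omega$. Both converge
to $\bar\Omega$ as $T\to\infty$, by compactness and uniqueness of $\mu$. This
proves (iii).

\step{4}{The winding speed}
Lift $\phi$ to $\R$. At points of $\pi+2\pi\mathbb Z$ we have
$\dot\phi=2u_{\rm b}\ge0$. So the integer
$\nu_t=\lfloor(\phi_t-\pi)/2\pi\rfloor$ is nondecreasing. By stationarity,
\[
T\bar\Omega=2\pi\,\E(\nu_T-\nu_0)\ge0\qquad\text{for every }T>0.
\]
In particular $\lambda_e=\bar\Omega$.

Suppose that the machine does not halt. Then $\ell_e\le0$ on $\mathcal C$, so
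$\dot\phi=2u_{\rm c}\ell_e(z)\le0$ at points of $2\pi\mathbb Z$. The lift stays
bounded, and $\bar\Omega=0$.

Suppose that it halts, and choose $x$ with $\ell_e(z(x))>0$. Starting from $o$,
use the control $u_i=1$ alone for a time $x_i$, for $i=0,\dots,k$ in turn. This
brings $z$ to $z(x)$. Then use $u_{\rm b}=u_{\rm c}=1$ alone. The variable $z$ no
longer moves, and $\dot\phi\ge2\min\{1,\ell_e(z(x))\}$. So $\phi$ advances by
$4\pi$ at some finite time $T$. Since $o\in\operatorname{supp}\mu$, the
stationary process follows this trajectory in $(z,\phi)$ arbitrarily closely with
positive probability. Hence $\Pb(\nu_T>\nu_0)>0$ and $\bar\Omega>0$. This proves
(iv).

A computable positive lower bound for the positive values $\lambda_e$, combined
with (iii), would decide the halting problem. So there is no such bound.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Cost of the enclosure}

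We have not optimised $C$, and the constant given by the proof is far too large
for numerical use. In low dimension, the a posteriori enclosures of~\cite{BCLR}
are much tighter. The polynomial bound in Corollary~\ref{cor:high} concerns the
length of an exact trajectory. We do not prove that a time step of polynomial
size suffices to simulate it, so we do not claim a polynomial-time algorithm. For
lower exponents, exterior powers give a bound that is polynomial in the dimension
only when the index is fixed.

\subsection{More general noise}

Section~\ref{sec:rate} uses only mixing, moment bounds, Lemma~\ref{lem:norm} and
Proposition~\ref{prop:anti}. The proof of that proposition needs the bridges of
the process to be comparable to Gaussian ones, and this is what excludes
multiplicative noise and general hypoelliptic noise. The flows of
Theorem~\ref{thm:undec} have both features, so they lie outside the scope of
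Theorem~\ref{thm:main}. We do not know whether the sign of $\lambda$ is decidable
in the setting of Corollary~\ref{cor:comp}. Nor do we know whether an a priori
enclosure holds for the untruncated Navier--Stokes equations, whose projective
process has recently been shown to be uniquely ergodic for suitable
noise~\cite{LLL,PSR}.

\end{document}
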